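\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\td}[1]{\left\|#1\right\|_{\mathrm{tr}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Interactive Distillation of Local Purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties share many copies of a quantum state and wish to turn them into local pure qubits, using only local unitaries and a dephasing channel. Devetak found the optimal rate for one-way communication and showed that it is governed by the one-way distillable common randomness. He asked whether this relation holds for two-way communication. We prove that it does, for every state and every number of rounds. Both rates are given by one regularized formula, which adds up the information that each message of an interactive measurement carries about the listener's system. The same formula yields the Stein exponent for local tests against any product state. It also shows that the two-way quantum deficit is the regularized relative entropy distance to the pseudo-classically correlated states.
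\end{abstract}

\section{Introduction}

The subject of this paper is the extraction of local pure states from a shared mixed state. Pure qubits can be used to draw work from a heat bath, so the problem measures how much work two distant parties can obtain when they communicate only classically. It was introduced by Oppenheim and the Horodeckis \cite{OHHH} and developed in \cite{HHHHOSS,HHH}. The amount lost by not being in the same laboratory is called the quantum deficit.

Devetak \cite{Dev} solved the one-way problem. The optimal rate is the purity of the two marginals plus the one-way distillable common randomness, which Devetak and Winter \cite{DW} had characterized in an extension of the classical theory \cite{AC}. The last open problem in \cite{Dev} asks for a two-way formula, and whether the relation between purity and common randomness carries over to two-way protocols.

The one-way theory has since been extended to limited communication \cite{KD} and to a single copy \cite{CNB,BCJNS}. Less is known with interaction. Horodecki et al.\ \cite{HHH} bound the deficit from below by the relative entropy of entanglement, and from above by the relative entropy distance to the pseudo-classically correlated states. They also show that borrowed pure ancillas do not change the asymptotic deficit. Lami et al.\ \cite{LRWW} give upper bounds on two-way common randomness, and Wilde \cite{Wilde26} gives a two-round protocol that beats the one-way rate for isotropic states.

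We answer Devetak's question in section II. Two difficulties arise that are absent for one message. First, an interactive protocol may use weak measurements, whose outcomes have much more entropy than they remove from the system. Recording these outcomes wastes purity, so they must be compressed in a way that preserves the state for later rounds. Second, a party may mix a received register back into its system. The transcript is then no longer present at the end, and the entropy count in the one-way converse does not iterate. Our converse instead compares the protocol's behavior on the given state and on a product state. Section III gives two further consequences.

The coding scheme combines known tools. Soft covering is due to Wyner \cite{Wyner} and, for quantum states, to Ahlswede and Winter \cite{AW}. Winter \cite{Winter} used it to compress a single measurement. We analyze the scheme through an idealized state built on a superposition codebook, as is done classically for channel synthesis \cite{Cuff,SC}; see \cite{YGA} for classical interactive simulation. The converse uses the reduction from key agreement to hypothesis testing of Tyagi and Watanabe \cite{TW}.

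\section{Main Result}

\subsection{Notation}

All systems are finite dimensional and logarithms are binary. Alice and Bob share copies of $\rho=\rho_{AB}$, with local dimensions $d_A,d_B\ge2$. We write $H$, $I$ and $D$ for von Neumann entropy, mutual information and relative entropy. The maximally mixed state is $\pi$, and the trace distance is $\td{\omega-\tau}=\frac12\|\omega-\tau\|_1$. A unit vector and its projector are denoted by the same letter. The sequence $M_1,\dots,M_j$ is written $M^j$. Standard facts used without reference can be found in \cite{book}.

\subsection{Problem-Specific Definitions}

In every protocol, Alice is the \emph{speaker} at odd steps and Bob at even steps. The other party is the \emph{listener}.

\begin{definition}
An \emph{$r$-message interactive measurement} $\Pi$ has $r$ steps. At step $j$, given the history $h=m^{j-1}$, the speaker applies finitely many operators $\{K_{m|h}\}_m$ with $\sum_mK_{m|h}^\dagger K_{m|h}=I$, and announces the outcome $M_j$. The operators may map into a larger local system. The systems held after step $j$ are $A_j$ and $B_j$, and $L_j$ is the one that belongs to the listener.
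\end{definition}

This covers every finite protocol of local operations and classical communication (LOCC), since ancillas and unannounced outcomes can be kept in the local systems.

\begin{definition}
An \emph{$r$-message purity code} starts from $\rho^{\otimes n}$ and borrowed local pure ancillas of total dimension $c$. At each step the speaker applies a local unitary and sends a tensor factor of its system through a completely dephasing channel. Finally each party applies a local unitary and selects a tensor factor, $A_p$ for Alice and $B_p$ for Bob. The \emph{error} is the probability that $A_pB_p$ is not found in the state $\ket{00}$. The \emph{rate} is $\frac1n\log(d_{A_p}d_{B_p}/c)$.
\end{definition}

\begin{definition}
An \emph{$r$-message randomness code} is an interactive measurement of $\rho^{\otimes n}$ with messages $W_j\in\W_j$, followed by local measurements that may depend on $W^r$ and produce $K,K'\in\K$. The \emph{error} is the total variation distance of $(K,K')$ from a pair that is equal and uniform. The \emph{rate} is $\frac1n(\log|\K|-\sum_j\log|\W_j|)$.
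\end{definition}

\begin{definition}
A number $R$ is \emph{achievable} if there are codes for $n\ge1$ whose errors tend to zero and whose rates have limit inferior at least $R$. The suprema of achievable numbers are the \emph{distillable local purity} $\kappa_r(\rho)$ and the \emph{distillable common randomness} $C_r(\rho)$. For $r=\infty$, the number of messages is finite but may depend on $n$ in any way.
\end{definition}

\subsection{Main Result}

The \emph{gain} of an interactive measurement $\Pi$ on $\rho$ is
\begin{equation}
G(\Pi,\rho)=\sum_{j=1}^r g_j,\qquad g_j=I(M_j;L_j|M^{j-1}).
\end{equation}
Define
\begin{equation}
J_r(\rho)=\sup_{k\ge1}\ \sup_{\Pi}\ \frac1k\,G(\Pi,\rho^{\otimes k}),\label{J}
\end{equation}
where $\Pi$ has $r$ messages, or any finite number of them if $r=\infty$.

\begin{theorem}\label{main}
For every state $\rho_{AB}$ and every $r\in\{1,2,\dots,\infty\}$,
\begin{align}
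C_r(\rho)&=J_r(\rho),\\
\kappa_r(\rho)&=\log d_Ad_B-H(A)-H(B)+J_r(\rho).
\end{align}
\end{theorem}

One codebook serves both tasks. It is constructed in section IV, and the converse is proved in section V.

\subsection{Remarks}

For $r=1$ the gain is the Holevo information $I(M_1;B)$, and we recover the rates of \cite{DW} and \cite{Dev}. Like those rates, \eqref{J} is regularized. We do not claim a single-letter formula.

The asymptotic two-way deficit is $\Delta(\rho)=\log d_Ad_B-H(AB)-\kappa_\infty(\rho)$. By Theorem \ref{main},
\begin{equation}
\Delta(\rho)+C_\infty(\rho)=I(A;B).\label{split}
\end{equation}
So the deficit is exactly the part of the mutual information that cannot be distilled as common randomness.

The purity gained by communicating, known as the classical deficit, equals $C_r$. It therefore cannot increase under local channels. For a single copy this monotonicity fails already with one message \cite{SH}.

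The model of \cite{HHHHOSS} also allows free maximally mixed ancillas and the discarding of subsystems. It is described in \cite{HHH} as likely equivalent to the closed model. Our converse covers this larger model, so the two give the same rate.

\subsection{Isotropic State Example}

Let $\rho=\eta\Phi+(1-\eta)\pi$ on two qubits, where $\Phi=(\ket{00}+\ket{11})/\sqrt2$ and $0<\eta<1$. Two messages are known to help with common randomness for isotropic states \cite{Wilde26}. We give a short calculation of such a gain and then draw the consequence for purity.

A qubit whose Bloch vector has squared length $u$ has entropy $1-\varphi(u)$, where
\begin{equation}
\varphi(u)=\frac1{\ln2}\sum_{k\ge1}\frac{u^k}{2k(2k-1)}
\end{equation}
is strictly convex. After a measurement by Alice on $\rho^{\otimes k}$, Bob holds an output of $k$ depolarizing channels. Additivity of their minimum output entropy \cite{King} gives $J_1(\rho)=\varphi(\eta^2)$.

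Now fix $0<t<1$. Let Alice measure weakly with the operators $\sqrt{(I\pm tZ)/2}$, and let Bob then measure the Pauli observable $X$. After the first message, the two Bloch vectors are $(0,0,\pm t)$ and $(0,0,\pm\eta t)$. After the second, Alice's is $(\pm\eta\sqrt{1-t^2},0,\pm t)$. Hence
\begin{equation}
G=\varphi(\eta^2t^2)+\varphi(\eta^2+t^2-\eta^2t^2)-\varphi(t^2)>\varphi(\eta^2).
\end{equation}
The inequality holds because the first two arguments have the same sum as $\eta^2$ and $t^2$ and lie strictly outside them. For $\eta=0.5$ and $t=0.8$, the two sides are about $0.211$ and $0.189$.

By Theorem \ref{main}, $\kappa_2(\rho)>\kappa_1(\rho)$ for all $0<\eta<1$, including the separable range. Simply recording Alice's outcome would use up a full pure qubit. The code of section IV spends only $\varphi(t^2)$ qubits per copy on it.

\subsection{Arbitrarily Many Parties}

Suppose that $\rho$ is shared by $\ell$ parties with systems $A^{(1)},\dots,A^{(\ell)}$, any two of whom are joined by dephasing channels. In an interactive measurement the parties now speak in any order and all outcomes are public. Let
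\begin{equation}
g_j=\sum_{i\ne\text{speaker}}I(M_j;A^{(i)}_j|M^{j-1}),\label{multi}
\end{equation}
and define $J_\infty$ by \eqref{J}.

\begin{theorem}\label{many}
The distillable local purity of $\ell$ parties is
\begin{equation}
\kappa_\infty(\rho)=\sum_{i=1}^\ell\big(\log d_{A^{(i)}}-H(A^{(i)})\big)+J_\infty(\rho).
\end{equation}
\end{theorem}

The changes needed in the proof are given in the appendix.

\section{Variations on Purity Distillation}

The quantity $J_r$ answers two other questions about a bipartite state. Both proofs are in the appendix.

\subsection{Testing Against a Product State}

An \emph{$r$-message test} is an $r$-message interactive measurement, after which the last listener measures its system and accepts or rejects. Let $\alpha$ be the probability of rejecting $\rho^{\otimes n}$, and $\beta$ the probability of accepting $\sigma^{\otimes n}$. The Stein exponent $\theta_r(\rho\|\sigma)$ is the supremum of $\liminf\frac1n\log\frac1\beta$ over sequences of tests with $\alpha\to0$.

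\begin{theorem}\label{stein}
If $D(\rho_A\|\sigma_A)$ and $D(\rho_B\|\sigma_B)$ are finite, then for every $r\in\{1,2,\dots,\infty\}$,
\begin{equation}
\theta_r(\rho\|\sigma_A\otimes\sigma_B)=D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B)+J_r(\rho).
\end{equation}
\end{theorem}

Thus $C_r$ is the exponent for testing against independence, and $\kappa_r$ is the exponent for testing against white noise. Owari and Hayashi \cite{OH} solved the white noise problem for pure $\rho$, where interaction does not change the Stein exponent. Section II-E shows that it does for mixed states.

\subsection{Adaptive Product Bases}

Consider the following way of measuring all the qudits of $A^nB^n$, with no ancillas. At each step, one party applies a unitary to its unmeasured qudits, chosen according to the earlier outcomes, and measures some of them in the standard basis. The result is a measurement in an orthonormal product basis, which we call \emph{adaptive}. Let $h_n$ be the infimum, over adaptive bases, of the entropy of the outcome on $\rho^{\otimes n}$. Let $\mathcal P_n$ be the set of states that are diagonal in some adaptive basis.

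\begin{theorem}\label{bases}
For every $\rho_{AB}$, we have $\lim_n h_n/n=H(A)+H(B)-J_\infty(\rho)$. Equivalently,
\begin{equation}
\Delta(\rho)=\lim_{n\to\infty}\frac1n\inf_{\tau\in\mathcal P_n}D(\rho^{\otimes n}\|\tau).\label{pc}
\end{equation}
\end{theorem}

The parties can perform such a measurement by passing the measured qudits back and forth through the dephasing channel and using them as controls. For a state diagonal in the basis, this is a reversible conversion into a classical state. So $\mathcal P_n$ consists of pseudo-classically correlated states in the sense of \cite{HHH}, and their upper bound on the deficit is tight after regularization. Compressing the outcomes at one site attains $\kappa_\infty$ with no borrowed ancillas.

\section{Achievability Proof of Theorem \ref{main}}

\subsection{Trace Distance Properties}

We use three standard facts.
\begin{itemize}
\item[(P1)] Channels do not increase trace distance. Hence, if channels $\mathcal E_j$ satisfy $\td{\mathcal E_j(\Upsilon_{j-1})-\Upsilon_j}\le\epsilon_j$, their composition maps $\Upsilon_0$ to within $\sum_j\epsilon_j$ of $\Upsilon_r$.
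\item[(P2)] (Uhlmann.) Let $\psi_{SR}$ and $\phi_{S'R}$ be pure, with $d_{S'}\ge d_S$ and $\td{\psi_R-\phi_R}\le\epsilon$. Then some isometry $S\to S'$ maps $\psi$ to within $\sqrt{2\epsilon}$ of $\phi$.
\item[(P3)] (Gentle measurement.) If $0\le\Lambda\le I$ and $\tr\Lambda\omega\ge1-\epsilon$ for a state $\omega$, then $\|\omega-\sqrt\Lambda\,\omega\sqrt\Lambda\|_1\le2\sqrt\epsilon$.
\end{itemize}
Since the square root is concave, (P2) and (P3) also apply to expected errors.

\subsection{Soft-Covering and Packing}

We need conditional forms of the covering lemma \cite{AW} and of the coding theorem for classical-quantum channels. A proof is included for completeness.

\begin{lemma}\label{cover}
Let $(U,X)\sim p$ have finite range, let $\omega_{ux}$ be states of a system $Q$, and put $\omega_u=\sum_xp(x|u)\omega_{ux}$. Draw $U^n$ i.i.d. Given $U^n$, draw $X^n(1),\dots,X^n(N)$ independently from $\prod_tp(\cdot|U_t)$. Set $\Omega=\bigotimes_t\omega_{U_t}$ and $\Omega_i=\bigotimes_t\omega_{U_tX_t(i)}$, and suppose that $\frac1n\log N\to R$.
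\begin{itemize}
\item[(a)] If $R>I(X;Q|U)$, then $\E\td{\frac1N\sum_i\Omega_i-\Omega}\to0$.
\item[(b)] If $R<I(X;Q|U)$, there are measurements $\{\Lambda_i\}$, depending on $U^n$ and the codewords, with $\E\frac1N\sum_i\tr\Lambda_i\Omega_i\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $I_0=I(X;Q|U)$ and fix $0<\gamma<|R-I_0|/2$. Let $T$ be the spectral projector of $\Omega$ for the eigenvalues between $2^{-n(H(Q|U)+\gamma)}$ and $2^{-n(H(Q|U)-\gamma)}$. Define $T_i$ from $\Omega_i$ in the same way, with $H(Q|UX)$. Since $\E[\Omega_i|U^n]=\Omega$, the law of large numbers gives $\E\tr T\Omega_i\to1$ and $\E\tr T_i\Omega_i\to1$.

(a) Put $\tilde\Omega_i=TT_i\Omega_iT_iT$. By (P3), $\E\|\tilde\Omega_i-\Omega_i\|_1\to0$. Given $U^n$, the $\tilde\Omega_i$ are i.i.d.\ and supported on a common space of dimension at most $2^{n(H(Q|U)+\gamma)}$. They also satisfy $\|\tilde\Omega_i\|_2^2\le2^{-n(H(Q|UX)-\gamma)}$. By the Cauchy--Schwarz inequality,
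\begin{equation}
\E\Big\|\frac1N\sum_i\tilde\Omega_i-\E[\tilde\Omega_1|U^n]\Big\|_1\le\big(2^{n(I_0+2\gamma)}/N\big)^{1/2}\to0.
\end{equation}
The triangle inequality gives the claim.

(b) Put $\Gamma_i=TT_iT$ and use the square-root measurement of these operators. By the Hayashi--Nagaoka inequality \cite{HN}, its error on $\Omega_i$ is at most
\begin{equation}
2\tr\Omega_i(I-\Gamma_i)+4\sum_{i'\ne i}\tr\Omega_i\Gamma_{i'}.
\end{equation}
The first term vanishes in expectation by (P3). Each summand has expectation $\E\tr(T\Omega T\,T_{i'})\le2^{-n(I_0-2\gamma)}$, so the second term vanishes too.
\end{proof}

\subsection{Construction of the Idealized State}

Fix an $r$-message interactive measurement $\Pi$ of $\rho$, with $r$ finite, and write $G=G(\Pi,\rho)$. It suffices to achieve the rates of Theorem \ref{main} with $G$ in place of $J_r$, because the result can then be applied to $\rho^{\otimes k}$.

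Let $E$ purify $\rho$ and let $p$ be the law of $M^r$. After a history $h=m^j$, the state $\psi_h$ of $A_jB_jE$ is pure. Step $j$ does not act on $L_jE$, so for $h$ of length $j-1$,
\begin{equation}
\sum_mp(m|h)\,(\psi_{hm})_{L_jE}=(\psi_h)_{L_jE}.\label{nosig}
\end{equation}
Define $a_j=I(M_j;L_jE|M^{j-1})\ge g_j$. Given the history, the speaker's entropy equals that of $L_jE$, both before and after step $j$. So this step lowers the speaker's conditional entropy by $a_j$ and the listener's by $g_j$. Summing over the steps,
\begin{equation}
\sum_{j=1}^ra_j+H(A_r|M^r)+H(B_r|M^r)=H(A)+H(B)-G.\label{balance}
\end{equation}

Only the vectors $\psi_h$ will be used below. By embedding them in larger spaces, we may assume that each $A_j$ consists of $d_A$-dimensional qudits and each $B_j$ of $d_B$-dimensional qudits, and that their numbers do not decrease with $j$.

Fix $\delta\in(0,1]$. For each $j$, take an index $f_j=(w_j,k_j)\in\W_j\times\K_j$, and let $N_j=|\W_j||\K_j|$. Choose both set sizes to be powers of the speaker's qudit dimension, with
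\begin{equation}
\tfrac1n\log N_j\to a_j+\delta,\qquad \tfrac1n\log|\K_j|\to\max(g_j-\delta,0),\label{sizes}
\end{equation}
and with $|\K_j|=1$ when $g_j\le\delta$.

The codebook has $r$ layers. For each $f^j$, draw a codeword $m_j(f^j)$ of length $n$. Its $t$th letter has law $p(\cdot|h)$, where $h$ lists the $t$th letters of $m_1(f^1),\dots,m_{j-1}(f^{j-1})$. All draws in a layer are independent given the earlier layers. Let $h_t(f^j)$ list the $t$th letters of the $j$ codewords along $f^j$. For each fixed $f^j$, these $n$ histories are i.i.d.\ copies of $M^j$. Define
\begin{equation}
\Psi(f^j)=\bigotimes_{t=1}^n\psi_{h_t(f^j)},\qquad
\Upsilon_j=\frac1{N_1\cdots N_j}\sum_{f^j}\proj{f^j}_{F^j}\otimes\Psi(f^j).
\end{equation}
We call $\Upsilon_j$ the idealized state. Note that $\Upsilon_0$ is a purification of $\rho^{\otimes n}$.

\subsection{Trace Distance Analysis}

\emph{1) One step.} For each $f^{j-1}$, consider the vector
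\begin{equation}
N_j^{-1/2}\sum_{f_j}\ket{f_j}_{F_j}\otimes\Psi(f^j),\label{target}
\end{equation}
with the register $F_j$ held by the speaker. Its marginal on $L_j^nE^n$ is the average over $f_j$ of the marginals of $\Psi(f^j)$. Apply Lemma \ref{cover}(a) with $U=M^{j-1}$, $X=M_j$ and $Q=L_jE$. By \eqref{nosig} and \eqref{sizes}, the expected distance of this average from the marginal of $\Psi(f^{j-1})$ tends to zero.

By (P2), the speaker has an isometry $V_j(f^{j-1})$ that maps $\Psi(f^{j-1})$ to \eqref{target} with vanishing expected error. Let the channel $\mathcal E_j$ apply this isometry, controlled on $F^{j-1}$, and then dephase $F_j$. Then
\begin{equation}
\E\td{\mathcal E_j(\Upsilon_{j-1})-\Upsilon_j}\to0.\label{step}
\end{equation}

\emph{2) The purity code.} At step $j$ the speaker holds $F^{j-1}$. It realizes the controlled isometry as a unitary on its system and borrowed pure qudits. It then sends all of $F^j$ through the dephasing channel. This implements $\mathcal E_j$, and only one copy of the transcript ever exists. By (P1) and \eqref{step}, the resulting state has vanishing expected distance from $\Upsilon_r$.

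Next, each party compresses its system. Take the eigenvectors of $\Psi(f^r)_{A_r^n}$ with eigenvalue at least $2^{-n(H(A_r|M^r)+\delta)}$. There are at most $2^{n(H(A_r|M^r)+\delta)}$ of them, and their expected total weight tends to one by the law of large numbers. Split Alice's qudits as $A_gA_p$, with $A_g$ as small as possible subject to having at least that many basis vectors. Then
\begin{equation}
\log d_{A_g}\le n(H(A_r|M^r)+\delta)+\log d_A.\label{garbage}
\end{equation}
A unitary controlled on $F^r$ maps these eigenvectors into $A_g\otimes\ket0_{A_p}$. Bob does the same. The last speaker applies its controlled unitary just before sending $F^r$, which is equivalent because the unitary commutes with dephasing the control. So $r$ messages suffice.

The expected error tends to zero, and hence so does the error for some sequence of codebooks. Total dimension is conserved:
\begin{equation}
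c\,(d_Ad_B)^n=N_1\cdots N_r\;d_{A_g}d_{B_g}\;d_{A_p}d_{B_p}.
\end{equation}
By \eqref{balance}, \eqref{sizes} and \eqref{garbage},
\begin{equation}
\log(N_1\cdots N_r\,d_{A_g}d_{B_g})\le n\big(H(A)+H(B)-G+(r+2)\delta\big)+o(n).\label{waste}
\end{equation}
The rate is therefore at least $\log d_Ad_B-H(A)-H(B)+G-(r+2)\delta-o(1)$.

\emph{3) The randomness code.} Here each party keeps its own classical copy of the indices. At step $j$ the speaker applies $\mathcal E_j$, using its copy of $f^{j-1}$, and announces only $w_j$. The listener must recover $k_j$. There is nothing to do if $|\K_j|=1$. Otherwise, apply Lemma \ref{cover}(b) with $Q=L_j$ to the codewords indexed by $\K_j$, for fixed $(f^{j-1},w_j)$. It gives a measurement $\{\Lambda_k\}$ that finds $k_j$ in the state $\Upsilon_j$ with vanishing expected error. The listener performs it with the operators $\sqrt{\Lambda_k}$. By (P3), the expected disturbance also vanishes.

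Let $\Upsilon_j'$ be $\Upsilon_j$ with a copy of $F^j$ at each party. We have shown that step $j$ maps $\Upsilon'_{j-1}$ to $\Upsilon'_j$ with vanishing expected error. The parties output their copies of $F^r$, which are equal and uniform in $\Upsilon'_r$. By (P1), the error vanishes for some sequence of codebooks. The rate is $\frac1n\sum_j\log|\K_j|\ge G-r\delta-o(1)$.

Letting $\delta\to0$ completes the achievability proof for both tasks.

\subsection{Comment on Achievability}

The codebook is fixed, so neither code needs shared randomness. The protocol does not reproduce the i.i.d.\ law of the outcomes of $\Pi$. It only steers the parties into the states $\Psi(f^j)$, which is all that the later steps require. Each index $f_j$ then takes up, to within $\delta$, the entropy that it removes from the speaker. The entropy removed from the listener is the net profit.

\section{Converse Proof of Theorem \ref{main}}

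\subsection{A Relative Entropy Bound}

\begin{lemma}\label{potential}
Let $\sigma=\sigma_A\otimes\sigma_B$, with $D(\rho_A\|\sigma_A)$ and $D(\rho_B\|\sigma_B)$ finite. Let $P$ and $Q$ be the laws of the transcript of an interactive measurement $\Pi$ on $\rho$ and on $\sigma$. Then
\begin{equation}
D(P\|Q)\le D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B)+G(\Pi,\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho^h$ and $\sigma^h$ be the states after a history $h$ with $P(h)>0$. The hypothesis implies $\rho\le\lambda\sigma$ for some $\lambda$, so all divergences below are finite. Every $\sigma^h$ is a product state, because each step applies a local operator. Define
\begin{equation}
\Xi_j=D(P_{M^j}\|Q_{M^j})+\sum_{h=m^j}P(h)\big[D(\rho_A^h\|\sigma_A^h)+D(\rho_B^h\|\sigma_B^h)\big].
\end{equation}
Suppose that Alice speaks at step $j$, and fix $h=m^{j-1}$. Data processing for the channel $\tau\mapsto\sum_m\proj m\otimes K_{m|h}\tau K_{m|h}^\dagger$ gives
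\begin{equation}
D(P_{M_j|h}\|Q_{M_j|h})+\sum_mP(m|h)D(\rho_A^{hm}\|\sigma_A^{hm})\le D(\rho_A^h\|\sigma_A^h).\label{speaker}
\end{equation}
For Bob, $\sigma_B^{hm}=\sigma_B^h$ because $\sigma^h$ is a product, while $\sum_mP(m|h)\rho_B^{hm}=\rho_B^h$. Therefore
\begin{equation}
\sum_mP(m|h)D(\rho_B^{hm}\|\sigma_B^{hm})=D(\rho_B^h\|\sigma_B^h)+I(M_j;L_j|M^{j-1}=h).\label{listener}
\end{equation}
Add \eqref{speaker} and \eqref{listener}, average over $h$, and use the chain rule. This gives $\Xi_j\le\Xi_{j-1}+g_j$. The same holds when Bob speaks. Hence $D(P\|Q)\le\Xi_r\le\Xi_0+G(\Pi,\rho)$.
\end{proof}

Now take an $r$-message test of $\rho^{\otimes n}$ against $\sigma^{\otimes n}$, as defined in section III-A. Regard its decision as one more message. This message is binary, so it adds at most one bit to the gain. Data processing gives $D(P\|Q)\ge(1-\alpha)\log\frac1\beta-1$. By Lemma \ref{potential} and \eqref{J},
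\begin{equation}
(1-\alpha)\log\frac1\beta\le n\big[D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B)+J_r(\rho)\big]+2.\label{test}
\end{equation}
The additive constant does not depend on the number of messages, so \eqref{test} also holds for $r=\infty$.

\subsection{From Purity Codes to Tests}

Take an $r$-message purity code with error $\epsilon$. It can be run as an interactive measurement: the sender measures the transmitted factor and announces the result, and the receiver prepares that basis state. At the end, the parties check that $A_p$ and $B_p$ are in the state $\ket0$. The last speaker receives nothing after its last message, so it can include the result of its check in that message. We obtain an $r$-message test with $\alpha\le\epsilon$.

Now run this test on $\pi^{\otimes n}$. Together with the borrowed ancillas, the input is at most $c$ times the maximally mixed state of the whole system. Unitaries and dephasing fix that state. Therefore
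\begin{equation}
\beta\le\frac{c}{d_{A_p}d_{B_p}}.\label{beta}
\end{equation}
The same bound holds if maximally mixed ancillas are supplied for free, and any discarding can be postponed to the end. Inserting \eqref{beta} in \eqref{test} with $\sigma=\pi$ and letting $n\to\infty$ gives
\begin{equation}
\kappa_r(\rho)\le\log d_A-H(A)+\log d_B-H(B)+J_r(\rho).
\end{equation}

\subsection{From Randomness Codes to Tests}

Take an $r$-message randomness code with error $\epsilon$ and transcript $W\in\W=\prod_j\W_j$. Let $Q$ be the law of $(W,K,K')$ when the code is run on $(\rho_A\otimes\rho_B)^{\otimes n}$. Under $Q$, the outputs are independent given $W$. Put
\begin{equation}
\mu=\frac{n|\W|}{|\K|},\qquad \B=\{k:\ Q_{K|W}(k|w)>\mu\text{ for some $w$ with }Q(w)>0\}.
\end{equation}
Then $|\B|\le|\W|/\mu=|\K|/n$.

Let the last speaker append its output to its last message, and let the listener accept if $K=K'\notin\B$. This $r$-message test has $\alpha\le\epsilon+1/n$, and
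\begin{equation}
\beta=\sum_wQ(w)\sum_{k\notin\B}Q_{K|W}(k|w)\,Q_{K'|W}(k|w)\le\mu.
\end{equation}
By \eqref{test} with $\sigma=\rho_A\otimes\rho_B$, for all large $n$,
\begin{equation}
\log|\K|-\log|\W|\le\frac{nJ_r(\rho)+2}{1-\epsilon-1/n}+\log n.
\end{equation}
Hence $C_r(\rho)\le J_r(\rho)$, and Theorem \ref{main} is proved.

\section{Summary}

For any number of rounds, the purity that two parties gain by communicating equals the common randomness that they can distill. Both are the regularized gain of an interactive measurement. The same quantity determines the local Stein exponent against product states and the least entropy rate of a measurement in an adaptive product basis. Evaluating it remains a separate problem. We have not determined it even for two-qubit isotropic states, nor how many messages are needed to approach it.

\section*{Appendix}

\emph{1) Proof for Theorem \ref{many} (Arbitrarily Many Parties):}

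\emph{Achievability:} Let $L_j$ consist of the systems of all the listeners, and keep the definition $a_j=I(M_j;L_jE|M^{j-1})$. Step $j$ lowers the speaker's conditional entropy by $a_j$. It lowers the sum of the listeners' conditional entropies by the quantity $g_j$ in \eqref{multi}. So \eqref{balance} becomes
\begin{equation}
\sum_ja_j+\sum_iH(A_r^{(i)}|M^r)=\sum_iH(A^{(i)})-G.
\end{equation}
Use the codebook of section IV-C with $\frac1n\log N_j\to a_j+\delta$; the indices need not be split. The proof of \eqref{step} is unchanged. Each speaker sends $F^j$ to the next one. Afterwards $F^r$ visits every party in turn, and each compresses its system as in section IV-D. The dimension count gives the claimed rate, up to $(r+\ell)\delta$.

\emph{Converse:} In Lemma \ref{potential}, let $\sigma$ be a product over all the parties and let $\Xi_j$ contain one divergence for each. Then \eqref{speaker} holds for the speaker and \eqref{listener} for every listener, so $\Xi_j\le\Xi_{j-1}+g_j$. A purity code yields a test in which each party finally announces the one-bit result of its check. These announcements add at most $\ell(\ell-1)$ to the gain. The argument of section V-B now applies.

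\medskip
\emph{2) Proof for Theorem \ref{stein} (Testing Against a Product State):}

\emph{Achievability:} By section V-B, the purity codes of Theorem \ref{main} give $r$-message tests against $\pi$ with any exponent below $\kappa_r(\rho)$. Fix $\delta>0$. Let $T_A$ be the spectral projector of $\sigma_A^{\otimes n}$ for the eigenvalues at most
\begin{equation}
\lambda_A=2^{n(\tr\rho_A\log\sigma_A+\delta)},
\end{equation}
and define $T_B$ and $\lambda_B$ likewise. By the law of large numbers, $\tr\rho^{\otimes n}(T_A\otimes T_B)\to1$.

Each party first measures its projector. The parties then run the test against $\pi$, and accept only if that test accepts and both projections succeeded. The last speaker includes the result of its projection in the last message. By (P3), $\alpha\to0$. Under the alternative,
\begin{equation}
(T_A\otimes T_B)\,\sigma^{\otimes n}\,(T_A\otimes T_B)\le\lambda_A\lambda_B(d_Ad_B)^n\,\pi^{\otimes n}.
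\end{equation}
Therefore
\begin{align}
\theta_r(\rho\|\sigma)&\ge\kappa_r(\rho)-\log d_Ad_B-\tr\rho_A\log\sigma_A-\tr\rho_B\log\sigma_B-2\delta\nonumber\\
&=D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B)+J_r(\rho)-2\delta.
\end{align}

\emph{Converse:} This is \eqref{test}.

\medskip
\emph{3) Proof for Theorem \ref{bases} (Adaptive Product Bases):}

The sequence $h_n$ is subadditive, so $h=\lim h_n/n=\inf h_n/n$ exists. For a fixed basis, the least relative entropy from $\rho^{\otimes n}$ to a diagonal state is the outcome entropy minus $nH(AB)$. Together with \eqref{split}, this shows that the two statements of the theorem are equivalent.

\emph{Achievability:} If $\rho$ is a product state, then $J_\infty=0$ and a product eigenbasis gives $h\le H(A)+H(B)$. Assume from now on that $\rho$ is not a product. Fix $\Pi$ and $\delta$ as in section IV.

The purity code of section IV-D measures only the registers $F_j$, and afterwards uses them only as controls. Apart from its ancillas, it therefore has the form required of an adaptive basis. We will supply the ancillas from unmeasured qudits of the source and reuse them.

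Let $c_A$ be the dimension borrowed by Alice. Her qudits satisfy
\begin{equation}
\log c_A+n\log d_A=\sum_{j\text{ odd}}\log N_j+\log d_{A_g}+\log d_{A_p}.
\end{equation}
Her conditional entropy never increases, so $\sum_{j\text{ odd}}a_j+H(A_r|M^r)\le H(A)\le\log d_A$. With \eqref{sizes} and \eqref{garbage}, this gives
\begin{equation}
\log d_{A_p}\ge\log c_A-(r+1)\delta n-o(n),
\end{equation}
and the same holds for Bob. Thus each party gets back nearly as many pure, unmeasured qudits as it borrowed.

Run the code $b=\lceil1/\delta\rceil$ times on fresh blocks of $n$ copies, reusing these qudits. Since $\log c=O(n)$ and $b\delta\le2$, an initial stock of $O(n)$ pure qudits per party suffices. Here and below, the implied constants depend on $\rho$ and $\Pi$ but not on $\delta$.

The stock is obtained as follows. Some orthonormal basis of $A$ has an outcome $X$ with $H(B|X)<\log d_B$. Otherwise $\langle v|\rho|v\rangle$ would be proportional to $I_B$ for every vector $v$ of $A$, which would force $\rho=\rho_A\otimes\pi_B$. Alice measures $O(n)$ additional copies in this basis. Bob compresses his halves according to her outcomes, as in section IV-D. This gives him his stock, with vanishing error and with none of his qudits measured. Alice obtains hers in the same way from another $O(n)$ copies.

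After the $b$ runs, both parties measure everything that remains. The whole procedure defines an adaptive basis on at least $bn$ copies. Its outcome has three parts.
\begin{itemize}
\item The registers $F^rA_gB_g$ of each run have entropy bounded by \eqref{waste}.
\item The qudits of the additional copies that did not enter the stock have entropy $O(n)$.
\item All other qudits give the all-zero outcome with probability $1-o(1)$, by (P1) and (P3), because $b$ is fixed. Their entropy is $o(n)$ by Fano's inequality.
\end{itemize}
Dividing by $bn$ and letting $n\to\infty$ gives $h\le H(A)+H(B)-G+O(\delta)$. Now let $\delta\to0$, and apply the result to each $\rho^{\otimes k}$ and each $\Pi$. This proves $h\le H(A)+H(B)-J_\infty(\rho)$.

\emph{Converse:} A measurement in an adaptive basis is an interactive measurement whose outcome on $\pi^{\otimes n}$ is uniform over $(d_Ad_B)^n$ values. If $P$ is the law of its outcome on $\rho^{\otimes n}$, Lemma \ref{potential} gives
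\begin{equation}
n\log d_Ad_B-H(P)\le n\big(\log d_Ad_B-H(A)-H(B)+J_\infty(\rho)\big).
\end{equation}
Hence $h\ge H(A)+H(B)-J_\infty(\rho)$.

\end{document}
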